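\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\BC}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EC}{\mathcal E}
\newcommand{\HC}{\mathcal H}
\newcommand{\LC}{\mathcal L}
\newcommand{\WC}{\mathcal W}
\newcommand{\w}{\mathbf w}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ct}{\operatorname{N}}

\title[Amenable subalgebras of treeable equivalence relations]
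{Amenable subalgebras of treeable equivalence relations and the number of their maximal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tserunyan and Tucker-Drob proved that a nowhere smooth amenable subrelation $F$ of a treeable measure-class-preserving equivalence relation $E$ has a unique maximal amenable extension $\hat F$. We extend this from subrelations to subalgebras with expectation of the von Neumann algebra $L(E)$: an amenable subalgebra containing a nowhere smooth subalgebra of $L(F)$ lies in $L(\hat F)$.

For arbitrary nowhere smooth subalgebras we show that uniqueness is false, so the Peterson--Thom property fails relative to the Cartan subalgebra. An irreducible amenable subfactor of $L(E)$ has at most three maximal amenable extensions, and this bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

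A countable Borel equivalence relation $E$ on a standard probability space $(X,\mu)$ is \emph{measure-class-preserving} (mcp) if saturations of null sets are null, and \emph{treeable} if its classes are the components of an acyclic Borel graph. Tserunyan and Tucker-Drob \cite[Theorem 4.8]{TTD} proved that in such a relation, each nowhere smooth amenable subrelation $F$ has only one maximal amenable extension $\hat F$, up to null sets. Bowen \cite{Bowen} had reached the same conclusion for hyperbolic probability-measure-preserving (pmp) relations.

In terms of the von Neumann algebra $L(E)$, these are statements about amenable subalgebras that contain the Cartan subalgebra $L^\infty(X)$. Here we remove that restriction. By a \emph{subalgebra} of $L(E)$ we always mean a unital von Neumann subalgebra which is the range of a faithful normal conditional expectation; the last condition is automatic for pmp $E$. We call a subalgebra \emph{nowhere smooth} if none of its corners embeds into $L^\infty(X)$ in the sense of Popa. Every subalgebra without a type I summand is nowhere smooth, and $L(F)$ is nowhere smooth exactly when $F$ is.

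\begin{theorem}[Theorem \ref{absorption}]\label{intro:absorption}
Let $F$ be a nowhere smooth amenable subrelation of a treeable mcp equivalence relation $E$, and let $D\subseteq L(F)$ be a nowhere smooth subalgebra of $L(E)$. Then every amenable subalgebra of $L(E)$ containing $D$ is contained in $L(\hat F)$.
\end{theorem}

The theorem of \cite{TTD} is the case in which both algebras contain $L^\infty(X)$. Absorption of this kind was proved by Boutonnet and Houdayer \cite{BH} for amalgamated free products, which covers the case where $\hat F$ is a free factor of $E$ (compare \cite[Question 4.12]{TTD}). For infinite maximal amenable subgroups of hyperbolic groups it is due to Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana \cite{ACFI}.

One would like to dispense with $F$ and prove uniqueness for every nowhere smooth amenable $D$. This would be the analogue, relative to $L^\infty(X)$, of the Peterson--Thom conjecture \cite{PT} for free group factors, which was settled by work of Hayes \cite{Hayes}, Belinschi and Capitaine \cite{BelCap}, and Bordenave and Collins \cite{BorCol}. We show that the analogue is false, and that the correct number is three.

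\begin{theorem}[Theorems \ref{three} and \ref{sharp}]\label{intro:three}
Let $E$ be a treeable mcp equivalence relation. An irreducible amenable subfactor of $L(E)$ is contained in at most three maximal amenable subalgebras. For a suitable treeable pmp $E$, some irreducible hyperfinite $\mathrm{II}_1$ subfactor is contained in exactly three.
\end{theorem}

The upper bound holds, piecewise over the center, for every nowhere smooth amenable $D$ with $D'\cap L(E)\subseteq D$. For pmp $E$ and no assumption on the relative commutant, Corollary \ref{envelope} gives a single amenable algebra of $2\times2$ matrices over $L(E)$ that absorbs all amenable extensions of $D$. Nonuniqueness is not confined to one example.

\begin{theorem}[Theorem \ref{nonunique}]\label{intro:nonunique}
If $E$ is an ergodic nonamenable pmp equivalence relation that is not strongly ergodic, then some nowhere smooth abelian subalgebra of $L(E)$ has more than one maximal amenable extension.
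\end{theorem}

The positive results rest on a version of Adams's end selection theorem \cite{Adams} for subalgebras (Theorem \ref{selection}): a nowhere smooth subalgebra selects at most two ends, counted by von Neumann dimension. The three algebras in Theorem \ref{intro:three} are the stabilizers of either end and of the pair. For subrelations, an amenable extension must select the same ends \cite[Corollary 4.7]{TTD}, and it is this permanence that fails for subalgebras.

The use of central states on a boundary crossed product comes from Boutonnet and Carderi \cite{BouCar}. The cancellation identity \eqref{cancel} and the resulting $L^4$ estimate are forms of the free Cotlar identity of Mei and Ricard \cite{MR}, whose work was applied to ultraproducts by Houdayer and Ioana \cite{HI}. The bound of two ends is akin to the duplicity of boundary realizations studied by Hebisch, Kuhn and Steger \cite{HKS}. The unitaries in our examples are modeled on quantum baker's maps \cite{SC}. The proof of Theorem \ref{intro:absorption} uses the structure theory of \cite{TTD}; the other proofs do not.

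\section{Preliminaries}

We refer to \cite{BO,Tak} for operator algebras. For von Neumann algebras, \emph{amenable} means injective. Amenability passes to corners and to ranges of conditional expectations. An amenable algebra together with an amenable group of normalizing unitaries generates an amenable algebra.

\subsection{Crossed products and cores}\label{subsec:cores}

Let $\Gamma=\F_2$ act freely on a standard $\sigma$-finite measure space $Y$, preserving the measure. Put $A=L^\infty(Y)$ and $M=A\rtimes\Gamma$, with canonical unitaries $u_g$ and trace $\Tr$. Let $M_0$ be the span of the elements $au_g$, $a\in A$. The Fourier coefficients of $y\in L^1(M)+L^2(M)+M$ are $y_g=E_A(yu_g^*)$.

A bounded sequence $(y_n)$ in $L^2(M)$ \textbf{escapes} if $\|(y_n)_g\|_2\to0$ for every $g$. If $p$ is a trace-finite projection and $(w_n)$ is an escaping sequence of unitaries of $pMp$, then $(w_n^*)$ escapes, and so does $(xw_ny)$ for $x,y\in M$, by approximation from $M_0$. A possibly nonunital von Neumann algebra $D\subseteq M$ is \textbf{escaping} if it has trace-finite projections $p_k\uparrow1_D$ such that each $p_kDp_k$ contains an escaping sequence of unitaries.

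Now let $E$ be a treeable mcp relation on $(X,\mu)$. By \cite[Theorem 3.17]{JKL}, we may assume that $E=E'|_X$, where $E'$ is the orbit relation of a free mcp action of $\Gamma$ on a probability space $X'$ in which $X$ is a complete section. Let $Y=X'\times\R$ be the Maharam extension. Then $M$ is the continuous core of $L(E')$. Translation in $\R$ gives trace-scaling automorphisms $\theta_t$ of $M$, which preserve $A$, fix the $u_g$, and have fixed point algebra $L(E')$.

For a faithful normal state $\phi$ on $L(E)$, the modular group $\sigma^\phi$ is implemented by unitaries $\phi^{it}$ of $1_XM1_X$, and $\Tr$ is semifinite on $\{\phi^{it}\}''$. By Takesaki's theorem, a unital von Neumann algebra $Q\subseteq L(E)$ is $\sigma^\phi$-invariant if and only if it has a $\phi$-preserving expectation. In that case its core $\tilde Q=Q\vee\{\phi^{it}\}''$ is $\theta$-invariant, and is amenable if and only if $Q$ is.

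\begin{lemma}\label{core}
Let $D\subseteq Q$ be subalgebras of $L(E)$, with $D$ nowhere smooth. There are an abelian subalgebra $D_0\subseteq D$ and a faithful normal state $\phi$ such that $Q$ is $\sigma^\phi$-invariant, $D_0$ commutes with the $\phi^{it}$, and $D_0p$ contains an escaping sequence of unitaries for every trace-finite projection $p\in\{\phi^{it}\}''$. In particular, $\tilde Q$ is escaping.
\end{lemma}

\begin{proof}
Houdayer and Vaes \cite[Theorem 2.3 and Lemma 2.6]{HV} show that a nowhere smooth $D$ contains an abelian subalgebra $D_0$ with expectation, and unitaries $w_n\in D_0$, such that $E_{L^\infty(X)}(xw_ny)\to0$ strongly for all $x,y\in L(E)$. Take $\phi=\tau\circ E_{D_0}\circ E_Q$, with $\tau$ a faithful normal state on $D_0$. Then $D_0$ lies in the centralizer of $\phi$. Since $E_A(w_nu_h)\to0$ strongly for each $h$, approximating $p$ in $L^2(M)$ by finite sums $\sum u_ha_h$ shows that $(w_np)$ escapes.
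\end{proof}

\subsection{Modules}

Let $\HC$ be a Hilbert space with a normal left action of $M$. For $\xi,\eta\in\HC$, define $[\xi,\eta]\in L^1(M)$ by $\Tr(x[\xi,\eta])=\langle x\xi,\eta\rangle$. Then $[x\xi,y\eta]=x[\xi,\eta]y^*$, and
\begin{equation}\label{coefficient}
\Tr(a[\xi,\eta]_g)=\langle a\xi,u_g\eta\rangle\qquad(a\in A).
\end{equation}
Call $\xi$ \textbf{bounded} if $\|\xi\|_\infty:=\|[\xi,\xi]\|_\infty^{1/2}$ is finite, and an \textbf{$L^4$-vector} if $\|\xi\|_4:=\|[\xi,\xi]\|_2^{1/2}$ is finite. The $L^4$-vectors form an $M$-invariant linear subspace containing the bounded vectors. By polar decomposition, $[\xi,\eta]=[\xi,\xi]^{1/2}v[\eta,\eta]^{1/2}$ for a contraction $v\in M$. Hence
\begin{equation}\label{holder}
\|[\xi,\eta]\|_2\le\|\xi\|_4\|\eta\|_4
\quad\text{and}\quad
\|[\xi,\eta]\|_2\le\|\xi\|\,\|\eta\|_\infty .
\end{equation}
The \textbf{truncations} of an $L^4$-vector $\eta$ are the bounded vectors $q_k\eta$, where $q_k=1_{[0,k]}([\eta,\eta])$. They satisfy $\|\eta-q_k\eta\|_4\to0$.

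A \textbf{basis} of $\HC$ is a generating family $(\xi_i)$ with $[\xi_i,\xi_j]=0$ for $i\ne j$ and each $[\xi_i,\xi_i]$ a trace-finite projection. Bases exist, and $\|\eta\|^2=\sum_i\|[\xi_i,\eta]\|_2^2$. The formula $\Tr'(T)=\sum_i\langle T\xi_i,\xi_i\rangle$ defines a faithful normal trace on the commutant of $M$, independent of the basis, and $\dim_M\HC=\Tr'(1)$.

\subsection{Ends selected by a subrelation}

Let $E$ be an mcp relation with a locally finite treeing and Radon--Nikodym cocycle $\rho$. An end is \textbf{nonvanishing along} $[x]_F$ if it is the limit of points $y_n\in[x]_F$ with $\inf_n\rho(y_n,x)>0$.

\begin{theorem}[{\cite[Corollary 4.5 and Theorem 4.13]{TTD}}]\label{TTDfacts}
Let $F$ be a nowhere smooth maximal amenable subrelation of $E$. After discarding a null set, there is an $F$-invariant Borel assignment $x\mapsto\EC_F(x)$ of one or two ends such that:
\begin{enumerate}[(a)]
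\item $\EC_F(x)$ is the set of ends that are nonvanishing along $[x]_F$;
\item $\EC_F(x)\cap\EC_F(y)=\emptyset$ whenever $(x,y)\in E\setminus F$.
\end{enumerate}
\end{theorem}

\section{End selection for subalgebras}\label{sec:selection}

In this section $M=A\rtimes\Gamma$ is any crossed product as at the start of Subsection \ref{subsec:cores}. We define end selections, state the selection theorem, and then develop the ingredients of its proof.

\subsection{The algebra of ends}

Let $\BC=(A\otimes C(\partial\Gamma))\rtimes\Gamma$ be the full C$^*$-crossed product. Let $\BC_0$ be the dense $*$-subalgebra spanned by the products $mf$, with $m\in M_0$ and $f$ a locally constant real function on $\partial\Gamma$. A \textbf{boundary module} is a representation of $\BC$ whose restriction to $M_0$ extends normally to $M$. This class is closed under sums and subrepresentations, so it consists of the normal representations of a direct summand $\WC$ of $\BC^{**}$.

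The action of $\Gamma$ on $\partial\Gamma$ is amenable, so $\BC$ is nuclear and $\WC$ is amenable \cite[Chapters 4, 5 and 9]{BO}. The natural normal homomorphism $M\to\WC$ is injective: for a fixed $\xi_0\in\partial\Gamma$, letting $f$ multiply the $g$-th Fourier coefficient by $f(g\xi_0)$ makes $L^2(M)$ a boundary module. We regard $M$ as contained in $\WC$.

For $y\in\WC_+$, let $\#(y)$ be the value of $\Tr'$ at right multiplication by $y$ on the standard Hilbert space $L^2(\WC)$. This is a faithful normal trace, which need not be semifinite, and $\#(e)=\dim_ML^2(\WC)e$ for projections $e$. Let $z_\#$ be the largest central projection on which $\#$ is semifinite. We identify $L^2(\WC)z_\#$ with $L^2(\WC z_\#,\#)$.

For a projection $e\in\WC$, let $p_e$ be the least projection of $M$ above $e$. Then
\begin{equation}\label{atleastone}
\#(e)\ge\Tr(p_e),
\end{equation}
because if $\#(e)<\infty$, the vector $e$ generates an $M$-module isomorphic to $L^2(M)p_e$.

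If $c\in\WC_+$ and the weight $x\mapsto\#(c^{1/2}xc^{1/2})$ on $M$ is dominated by a multiple of $\Tr$, we call its density $\ct(c)\in M_+$ the \textbf{count} of $c$. Since $\#(c^{1/2}xc^{1/2})=\#(x^{1/2}cx^{1/2})$, the count extends to a positive $M$-bimodular map on the span of such $c$, and a bound on $\ct(c)$ passes to increasing limits. The support of $\ct(e)$ is $p_e$. The count plays the role of the function $x\mapsto|\EC_F(x)|$.

\begin{defn}
An \textbf{end selection} for an escaping algebra $D\subseteq M$ is a projection $e\le1_D$ in $D'\cap\WC$ with $\#(ep)<\infty$ for all trace-finite projections $p\in D$. It is \textbf{full} if $p_e=1_D$. Its \textbf{stabilizer} is $\{x\in1_DM1_D:xe=ex\}$.
\end{defn}

\begin{theorem}[End selection]\label{selection}
Let $D\subseteq M$ be an escaping algebra.
\begin{enumerate}[(a)]
\item $D$ has a largest end selection $s(D)$, and $\ct(s(D))\le2$.
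\item If $D$ is amenable, then $s(D)$ is full.
\item The stabilizer of any full end selection is amenable.
\end{enumerate}
\end{theorem}

\subsection{Cancellation}

Suppose that the real functions $f,h$ on $\partial\Gamma$ depend only on the first $r$ letters, so that $f(g)$ and $h(g)$ make sense for $|g|\ge r$. Then in $\BC$ we have
\begin{equation}\label{cancel}
(f-f(g))\,u_g\,(h-h(g^{-1}))=0\qquad\text{for }|g|\ge2r.
\end{equation}
Indeed, either an end $\xi$ begins with the first $r$ letters of $g^{-1}$, or $g\xi$ begins with the first $r$ letters of $g$. Let $L_f$ and $R_h$ be the operators on $L^2(M)$ that multiply the $g$-th coefficient by $f(g)$ and $h(g^{-1})$ respectively when $|g|\ge r$, and by $0$ otherwise.

\begin{lemma}\label{regularity}
Let $\xi$ be a vector in a representation of $\BC$. Suppose there is $b\in M_+\cap L^1(M)$ with $\langle x\xi,\xi\rangle=\Tr(xb)$ for all $x\in M_0$. Then $\overline{\BC\xi}$ is a boundary module, and $\BC_0\xi$ consists of $L^4$-vectors.
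\end{lemma}

\begin{proof}
Fix $f$ as above, and note that $\|x\xi\|\le\|b\|^{1/2}\|x\|_2$ for $x\in M_0$. If $x$ is supported on words of length at least $2r$, then \eqref{cancel} gives
\[
fxf=L_f(x)f+fR_f(x)-L_fR_f(x),
\]
so $|\langle xf\xi,f\xi\rangle|\le C\|x\|_2$ for a constant $C$. A bound of the same kind holds for each single term $x=au_g$, since $a$ commutes with $f$. There are only finitely many short words. Hence there is $b'\in L^2(M)$ with $\langle xf\xi,f\xi\rangle=\Tr(xb')$ for all $x\in M_0\cap L^2(M)$.

Let $q\in A$ run through trace-finite projections increasing to $1$. Then $qf\xi=fq\xi\to f\xi$, and $qb'q$ is positive with trace $\|qf\xi\|^2$. Thus $b'\in L^1(M)_+$, and the formula holds on all of $M_0$. So $M_0$ acts normally on $\overline{M_0f\xi}$ and $[f\xi,f\xi]=b'\in L^2(M)$. The spaces $M_0f\xi$ span $\BC_0\xi$.
\end{proof}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. Let $\LC$ be the closed subspace of the Hilbert space ultrapower $L^2(M)^\omega$ consisting of the sequences that escape along $\omega$. Let $M_0$ act on it by left and right multiplication, let $f$ act on the left by $L_f$, and let $h$ act on the right by $R_h$. The covariance and commutation relations hold off finitely many Fourier coefficients. Thus $\LC$ is a $\BC$-bimodule, hence a normal $\BC^{**}$-bimodule, and taking adjoints exchanges the two actions.

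An escaping sequence $(w_n)$ of unitaries of $pMp$ gives a vector $\w\in\LC$ with $\|\w\|^2=\Tr(p)$. By Lemma \ref{regularity} applied to $\w$ and $\w^*$, it generates a $\WC$-bimodule. By approximation from $M_0$, we have $x\w=(xw_n)$ and $\w x=(w_nx)$ for all $x\in M$.

\subsection{Invariant functionals}

A normal positive functional $\varphi$ on $\WC$ is \textbf{normalized at} a trace-finite projection $p\in M$ if $\varphi(x)=\Tr(px)$ for $x\in M$. Such a functional replaces a field of probability measures on the ends. Part (b) below says that an invariant field has atoms, and part (c) will bound their number.

\begin{prop}\label{key}
Let $\varphi$ be normalized at $p\neq0$ and have support $e$. Suppose that $\varphi$ commutes with an escaping sequence $(w_n)$ of unitaries of $pMp$. Then:
\begin{enumerate}[(a)]
\item $(1-e)\w(1-e)=0$;
\item $\#(y)<\infty$ for some nonzero positive $y\in e\WC e$;
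\item if $\alpha>1$ and $\alpha\varphi\le\#$ on $e\WC e$, then $\#(e)\ge\bigl(1+(\alpha-1)^2\bigr)\Tr(p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta=\varphi^{1/2}\in L^2(\WC)$ and $\HC=\overline{\WC\zeta}=L^2(\WC)e$. The commutant of $\WC$ on $\HC$ is the right action of $e\WC e$. We have $[\zeta,\zeta]=p$ and $w_n\zeta=\zeta w_n$. Right multiplication by $w_n$ is a unitary of $\HC$ that commutes with $\WC$ and with the projection $P$ onto $\overline{M\zeta}$. For $L^4$-vectors $\xi,\eta\in\HC$, put
\[
c(\xi,\eta)=([\xi w_n,\eta])_n\in L^2(M)^\omega.
\]

\emph{Step 1: $c(\xi,\eta)\in\LC$.} We claim that for all $\xi,\eta\in\HC$,
\[
\sup\{|\langle a\xi w_n,\eta\rangle|:a\in A,\ \|a\|\le1\}\longrightarrow0.
\]
By density we may take $\xi=fm\zeta$ with $f$ real and $m\in M_0$. The supremum is then $\|E_A(mw_ny)\|_1$, where $y=[\zeta,f\eta]\in L^2(M)$. It tends to $0$, as one sees by approximating $y$ from $M_0\cap L^2(M)$. By \eqref{coefficient}, each Fourier coefficient of $[\xi w_n,\eta]$ therefore tends to $0$ in $L^1$. For bounded vectors these coefficients are uniformly bounded, so they tend to $0$ in $L^2$. The general case follows by truncation and \eqref{holder}.

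\smallskip
\emph{Step 2: an intertwiner.} Let $\HC_0$ be the span of the vectors $T\xi$ with $T\in\BC_0$ and $\xi$ bounded. It consists of $L^4$-vectors by Lemma \ref{regularity}. For $\xi,\eta\in\HC_0$ and $S,T\in\BC_0$ we have
\begin{equation}\label{cotlar}
c(T\xi,S\eta)-T\,c(\xi,S\eta)-c(T\xi,\eta)\,S^*+T\,c(\xi,\eta)\,S^*=0.
\end{equation}
For $T=f$ and $S=h$, this holds because all coefficients with $|g|\ge2r$ vanish, by \eqref{coefficient} and \eqref{cancel}. Multiplying on both sides by elements of $M_0$ gives the general case. Thus, for fixed $S\in\BC_0$, the map
\[
K_S:\HC_0\to\LC,\qquad K_S\xi=c(\xi,S\zeta)-c(\xi,\zeta)S^*,
\]
is left $\BC_0$-linear.

It is also closable. Its second term is bounded by \eqref{holder}. For the first term, let $q_kS\zeta$ be the truncations of $S\zeta$, and let $\Pi_k$ be the increasing projections of $L^2(M)^\omega$ given by termwise right multiplication by $q_k$. Then $\Pi_kc(\xi,S\zeta)=c(\xi,q_kS\zeta)$ is bounded in $\xi$ and converges to $c(\xi,S\zeta)$ as $k\to\infty$. So if $\xi_j\to0$ and $c(\xi_j,S\zeta)\to\mathbf y$, then $\mathbf y$ lies in the range of $\sup_k\Pi_k$ and is killed by every $\Pi_k$. Hence $\mathbf y=0$.

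We write $K_S$ also for the closure. Its graph is invariant under $\BC_0$, hence under $\BC^{**}$. Define $V_0:\HC\to\LC$ by $V_0\xi=([\xi,\zeta]w_n^*)_n$. Then $\|V_0\xi\|=\|P\xi\|$ and
\begin{equation}\label{Kzeta}
(K_S\zeta)^*=V_0S\zeta-S\w^*.
\end{equation}

\emph{Step 3: proof of (a).} Since $(1-e)\zeta=0$, we have $(1-e)K_S\zeta=0$. By \eqref{Kzeta}, $\|S\w^*(1-e)\|\le\|S\zeta\|$ for all $S\in\BC_0$. By Kaplansky's density theorem this holds for $S=1-e$, and taking adjoints gives (a).

\smallskip
\emph{Step 4: a trace estimate.} Let $(\xi_i)$ be a basis of $P^\perp\HC$. Together with $\zeta$ it forms a basis of $\HC$. Since $c(\xi_i,\zeta)=0$,
\[
\sum_i\|K_S\xi_i\|^2\le\lim_{n\to\omega}\sum_i\|[\xi_i,S\zeta w_n^*]\|_2^2=\|P^\perp S\zeta\|^2.
\]
Each bounded spectral cutoff of $K_S^*K_S$ commutes with $\WC$, so it is right multiplication by a positive $y_0\in e\WC e$. Computing $\Tr'$ in our basis gives $\#(y_0)\le\varphi(y_0)+\|P^\perp S\zeta\|^2$.

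Assume now that $\alpha\varphi\le\#$ on $e\WC e$, with $\alpha>1$. Then $(\alpha-1)\varphi(y_0)\le\|P^\perp S\zeta\|^2$. Letting the cutoff increase and using \eqref{Kzeta}, we obtain
\[
\|S\w^*-V_0S\zeta\|^2=\|K_S\zeta\|^2\le(\alpha-1)^{-1}\|P^\perp S\zeta\|^2\qquad(S\in\BC_0).
\]
Therefore $S\zeta\mapsto S\w^*$ extends to a bounded $\WC$-linear operator $V$, with $\|VP^\perp\|^2\le(\alpha-1)^{-1}$. Write $V^*V$ as right multiplication by $y\in e\WC e$. Then $\varphi(y)=\|\w^*\|^2=\Tr(p)$, and
\begin{equation}\label{tracey}
\#(y)=\Tr(p)+\Tr'(P^\perp V^*VP^\perp).
\end{equation}
It follows that $\alpha\Tr(p)\le\Tr(p)+(\alpha-1)^{-1}(\#(e)-\Tr(p))$, which is (c).

If (b) failed, then $\alpha\varphi\le\#$ would hold on $e\WC e$ for every $\alpha$. As $V$ does not depend on $\alpha$, we would get $VP^\perp=0$. Then $\#(y)=\Tr(p)$ by \eqref{tracey}, a contradiction.
\end{proof}

For the next two lemmas, let $D\subseteq M$ have trace-finite unit $p$ and contain an escaping sequence $(w_n)$ of unitaries. Put $C=D'\cap pMp$. An \textbf{invariant functional} is a normal positive functional on $\WC$ that is supported under $p$ and commutes with $D$. Each end selection $e$ gives one, namely $\#(e\,\cdot)$.

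A nonzero invariant functional $\varphi$ can be \textbf{normalized} as follows. Its restriction to $M$ has a density $a\in L^1(C)$. Choose a nonzero $q=1_{[\varepsilon,\infty)}(a)$ and put $b=a^{-1/2}q$. Then $\varphi(b\cdot b)$ is normalized at $q$ and commutes with the escaping sequence $(qw_n)$. If $\varphi$ is supported under a projection that commutes with $C$, so is $\varphi(b\cdot b)$.

\begin{lemma}[Accumulation]\label{accumulation}
Let $f\le p$ be a projection in $(D\vee C)'\cap\WC$ with $f\w=\w f=0$. Then $f$ is orthogonal to every end selection for $D$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero invariant functional supported under $f$. Normalize it at some $q\in C$, and let $e\le f$ be the resulting support. The nonzero vector $q\w=\w q$ is killed by $e$ on both sides, contrary to Proposition \ref{key}(a).
\end{proof}

\begin{lemma}\label{finitecase}
The join $s$ of all end selections for $D$ supports every invariant functional, and $\ct(s)\le2$. If $D$ is amenable, then some invariant functional is normalized at $p$.
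\end{lemma}

\begin{proof}
Every invariant functional $\varphi$ is supported under $z_\#$; otherwise, normalizing its restriction to $1-z_\#$ would contradict Proposition \ref{key}(b). So $\varphi$ has a density with respect to $\#$. The spectral projections of this density away from $0$ are end selections, so $s$ supports $\varphi$. Note also that $s$ commutes with $D$ and $C$.

Let $s'$ be the join of the end selections that commute with $C$, and put $f=s-s'$. We show that $f=0$. Suppose $f\w\ne0$. The functional $T\mapsto\langle Tf\w,f\w\rangle$ commutes with $C$, because $vf\w=f\w v$ for $v\in C$. A spectral projection of its density gives a nonzero $\#$-finite projection $y_0\le f$ commuting with $C$. Choose an end selection $e_0$ with $\#(y_0e_0)>0$. Let $y_1$ be the element of least $L^2(\#)$-norm in the closed convex hull of the conjugates of $y_0$ by unitaries of $D$. Then $0\le y_1\le f$, the element $y_1$ commutes with $D$ and $C$, and $\#(y_1e_0)=\#(y_0e_0)>0$. A nonzero spectral projection of $y_1$ then lies under both $f$ and $s'$, which is absurd. Hence $f\w=0$, and likewise $f\w^*=0$. By Lemma \ref{accumulation}, $f=0$.

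The end selections commuting with $C$ are closed under finite joins, so it suffices to show $\ct(e)\le2$ for each such $e$. Let $a\in L^1(C)$ be the density of $\#(e\,\cdot)$ on $M$; it commutes with $e$. Suppose that its spectrum contains some $t>2$. Since $t<1+(t-1)^2$, there are $2<\alpha<t<\beta$ with $\beta<1+(\alpha-1)^2$. Put $q=1_{[\alpha,\beta]}(a)\neq0$. The invariant functional $\varphi=\#(eqa^{-1}\,\cdot)$ is normalized at $q$ and satisfies $\alpha\varphi\le\#$. Its support $eq$ has $\#(eq)=\Tr(aq)\le\beta\Tr(q)$. This contradicts Proposition \ref{key}(c).

Finally, let $D$ be amenable. The trace-preserving expectation $pMp\to D$ extends to a possibly nonnormal expectation $\Phi:p\WC p\to D$. The functional $\varphi_0=\Tr\circ\Phi(p\cdot p)$ commutes with $D$ and equals $\Tr(p\,\cdot)$ on $M$. By Lemma \ref{regularity}, it agrees on $\BC$ with a normal functional $\varphi$ on $\WC$, which is normalized at $p$. For $d\in D$ and $T\in\BC$, the two functionals also agree at $dT$ and at $Td$: approximate $d$ by $m\in M_0$ with $\|p(d-m)\|_2$ and $\|(d-m)p\|_2$ small, and use the Cauchy--Schwarz inequality. Thus $\varphi(dT)=\varphi(Td)$ for $T\in\BC$, and by normality for $T\in\WC$.
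\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
Let $p_k\uparrow1_D$ witness that $D$ is escaping.

(a) If $e$ is an end selection for $D$, then $ep_k$ is one for $p_kDp_k$. So $\ct(ep_k)\le2$ by Lemma \ref{finitecase}, and hence $\ct(e)\le2$. End selections are closed under finite joins, so their supremum has count at most $2$ and is itself an end selection.

(b) By Lemma \ref{finitecase}, $e=s(p_kDp_k)$ satisfies $p_e=p_k$. Choose partial isometries $v_i\in Dp_k$, with $v_0=p_k$, whose ranges are orthogonal and sum to the central support of $p_k$ in $D$. The projection $\sum_iv_iev_i^*$ commutes with $D$, dominates $e$, and has count $\sum_iv_i\ct(e)v_i^*\le2$. So it lies under $s(D)$, and $p_{s(D)}\ge p_k$ for all $k$.

(c) Let $Q$ be the stabilizer of a full end selection $e$. The map $x\mapsto xe$ embeds $p_kQp_k$ into $ep_k\WC ep_k$. This algebra is amenable, and $\#$ is a faithful normal finite trace on it. So each $p_kQp_k$ is amenable, and hence so is $Q$.
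\end{proof}

\section{The amenable extensions of a nowhere smooth subalgebra}

Throughout this section $E$ is a treeable mcp relation. We use the notation of Subsection \ref{subsec:cores}.

\subsection{Absorption}

\begin{theorem}[Absorption]\label{absorption}
Let $F$ be a nowhere smooth maximal amenable subrelation of $E$, and let $D\subseteq L(F)$ be a nowhere smooth subalgebra of $L(E)$. Then every amenable subalgebra $Q\supseteq D$ of $L(E)$ is contained in $L(F)$.
\end{theorem}

\begin{proof}
Pull $F$ back along a Borel retraction $X'\to X$ with graph in $E'$. This gives a nowhere smooth maximal amenable subrelation $F'$ of $E'$. Let $M_F\subseteq M$ be the algebra of its Maharam extension, and let $E_F:M\to M_F$ be the trace-preserving expectation.

The map $g\mapsto g^{-1}x$ identifies $\partial\Gamma$ with the ends of the Schreier tree at $x$. Put
\[
\EC=\{((x,t),\xi)\in Y\times\partial\Gamma:\xi\in\EC_{F'}(x)\}.
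\]
The joint spectral measure of $A$ and $C(\partial\Gamma)$ gives a projection $1_\EC\in\WC$. By Theorem \ref{TTDfacts}(b), $\EC\cap g\EC$ is the part of $g\EC$ lying over the points $(x,t)$ with $(x,g^{-1}x)\in F'$. This proves
\begin{equation}\label{malnormal}
1_\EC\, m\,1_\EC=E_F(m)1_\EC
\end{equation}
for $m=au_g$, and hence for all $m\in M$.

Take $D_0$ and $\phi$ from Lemma \ref{core}, and fix a nonzero trace-finite projection $p\in\{\phi^{it}\}''$. We claim that $1_\EC\w=\w$ whenever $w_n\in D_0$ are unitaries and $\w=(w_np)$ escapes.

Given $\delta>0$, choose $Y_0=X'\times[-R,R]$ and $m=1_{Y_0}m\in M_0$ with $\|p-1_{Y_0}p\|_2+\|p-m\|_2<\delta$. Since $w_n$ commutes with $p$, we have $\|w_np-1_{Y_0}w_nm\|_2<\delta$. View $L^2(M)$ as $L^2(Y\times\Gamma)$ through Fourier coefficients. Then $1_{Y_0}w_nm$ is supported on
\[
\Sigma=\{(y,gh):y=(x,t)\in Y_0,\ g^{-1}y\in Y_0,\ (x,g^{-1}x)\in F',\ m_h\ne0\}.
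\]
The conditions $y,g^{-1}y\in Y_0$ give $\rho(g^{-1}x,x)\ge\exp(-2R)$. So by Theorem \ref{TTDfacts}(a), almost every fiber $\Sigma_y$ accumulates only at $\EC_y$.

Let $O_r$ be the set of pairs $(y,\xi)$ such that $\xi$ shares its first $r$ letters with a point of $\EC_y$. Then $1_{O_r}\in\BC_0$ and $1_{O_r}\downarrow1_\EC$. For a.e.\ $y$, only finitely many words of $\Sigma_y$ fail to share their first $r$ letters with a point of $\EC_y$. The $L^2$-mass of $w_np$ on these words tends to $0$, because $(w_np)$ escapes, $\sum_g|(w_np)_g|^2\le1$, and $Y_0$ has finite measure. Thus $\|(1-1_{O_r})\w\|\le\delta$ for all $r$ and $\delta$, proving the claim.

Let $\ell\le p$ be the least projection of $\WC$ with $\ell\w=\w$ for all such $\w$. By the claim, $\ell\le1_\EC$. The family of these $\w$ is closed under adjoints and under multiplication by unitaries of $D_0p$, and each $\w$ commutes with $(D_0p)'\cap pMp$. So $p-\ell$ satisfies the hypotheses of Lemma \ref{accumulation} for $D_0p$. Therefore every end selection for $D_0p$ lies under $1_\EC$.

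This applies to $e=s(p\tilde Qp)$, which is full by Theorem \ref{selection}(b). For $v\in p\tilde Qp$, equation \eqref{malnormal} gives $ve=1_\EC v1_\EC e=E_F(v)e$. By fullness, $v=E_F(v)p$. Then $\|v\|_2\le\|E_F(v)\|_2$, so $v\in M_F$. Letting $p\uparrow1_X$ yields $Q\subseteq M_F\cap L(E)=L(F)$.
\end{proof}

\subsection{At most three extensions}

\begin{theorem}[Three extensions]\label{three}
Let $D$ be a nowhere smooth amenable subalgebra of $L(E)$ with $D'\cap L(E)\subseteq D$. There are amenable subalgebras $P_0,P_1,P_2\supseteq D$ with the following property. For every amenable subalgebra $Q\supseteq D$, there are projections $z_0+z_1+z_2=1$ in the center of $D$ such that $z_iQz_i\subseteq P_i$ for each $i$.

In particular, an irreducible amenable subfactor of $L(E)$ lies in at most three maximal amenable subalgebras.
\end{theorem}

\begin{proof}
Let $Z=D'\cap L(E)$, the center of $D$. Take $\phi$ from Lemma \ref{core} applied to $D\subseteq D$. Since $Z\subseteq D$, the faithful normal expectation $E_D$ is unique \cite[Section IX.4]{Tak}. So for every subalgebra $Q\supseteq D$ we have $E_D\circ E_Q=E_D$. Thus $Q$ is $\sigma^\phi$-invariant and $\tilde D\subseteq\tilde Q$.

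Each $\theta_t$ extends to an automorphism of $\BC$ fixing $C(\partial\Gamma)$, and then to one of $\WC$. It scales $\#$ by the same factor as $\Tr$, so it commutes with $\ct$. It fixes $s=s(\tilde D)$ and each $s(\tilde Q)$, by their maximality. Let
\[
\CC=\{c\in\tilde D'\cap s\WC s:\theta_t(c)=c\text{ for all }t\}.
\]
This algebra contains $Zs$ in its center. For $c\in\CC$, the count $\ct(c)$ commutes with $D$ and is $\theta$-fixed, so it lies in $Z$. Elements of $Z$ are compared by testing against the trace-finite projections $p\in\tilde D$, and $\Tr(\ct(c)p)=\#(cp)$. It follows that $\ct:\CC\to Z$ is tracial. Applying \eqref{atleastone} to the projections $ep$, and using Theorem \ref{selection}(a), we get
\begin{equation}\label{counts}
p_e\le\ct(e)\le2\qquad\text{for every projection }e\in\CC.
\end{equation}

We claim that $\CC$ is abelian. Otherwise it contains a nonzero partial isometry $v$ with $e=v^*v$ orthogonal to $vv^*$. Traciality gives $\ct(v)=0$, and with \eqref{counts} it gives $\ct(vv^*)=\ct(e)=p_e$. Take a nonzero trace-finite projection $p\le p_e$ in $\tilde D$. The vectors $ep$ and $vp$ of $L^2(\WC)ep$ satisfy
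\[
[ep,ep]=[vp,vp]=p,\qquad[vp,ep]=\ct(v)p=0.
\]
So this module has dimension at least $2\Tr(p)$. But its dimension is $\#(ep)=\Tr(p)$, and this contradiction proves the claim.

For a projection $e\in\CC$, put $z(e)=p_ep_{s-e}\in Z$. Patching over disjoint projections of $Z$, we find $e$ for which $z=z(e)$ is the largest of these projections. Define
\[
e_0=s,\qquad e_1=ez+s(1-z),\qquad e_2=(s-e)z+s(1-z).
\]
These are full end selections for $\tilde D$. Let $P_i=\{x\in L(E):xe_i=e_ix\}$. It contains $D$, and it is $\sigma^\phi$-invariant because the $\phi^{it}$ commute with $e_i$. Its core lies, with a trace-preserving expectation, in the stabilizer of $e_i$. So $P_i$ is an amenable subalgebra by Theorem \ref{selection}(c).

Let $Q\supseteq D$ be an amenable subalgebra. Then $f=s(\tilde Q)$ is a full end selection belonging to $\CC$. Since $p_{s-f}=z(f)\le z$, we have $f(1-z)=s(1-z)$. For $i=1,2$, \eqref{counts} gives $\ct(e_iz)=z$. By \eqref{counts} again, the counts of $fe_iz$ and $(s-f)e_iz$ have disjoint supports. Hence $fe_iz=z_i'e_i$ for projections $z_i'\le z$ in $Z$, and $z_1'\vee z_2'=z$ by fullness. Put
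\[
z_1=z_1'(1-z_2'),\qquad z_2=z_2'(1-z_1'),\qquad z_0=1-z_1-z_2.
\]
Then $z_if=z_ie_i$ for each $i$. As $z_iQz_i$ commutes with $f$, it lies in $P_i$.

For the last assertion, an irreducible subfactor is nowhere smooth unless it is of type I, in which case it equals $L(E)$.
\end{proof}

\begin{cor}[A common envelope]\label{envelope}
Let $E$ be pmp and let $D$ be any nowhere smooth subalgebra of $L(E)$. There is a possibly nonunital amenable von Neumann algebra $P\subseteq\mathrm M_2(L(E))$ with the following property. For every amenable subalgebra $Q\supseteq D$, there are a normal homomorphism $\vartheta:Q\to P$ and an isometry $v\in\mathrm M_{2,1}(L(E))$ with $\vartheta(x)v=vx$ for all $x\in Q$.
\end{cor}

\begin{proof}
Apply Section \ref{sec:selection} to $Y=X'$, with the invariant $\sigma$-finite measure extending $\mu$. Then $L(E)=1_XM1_X$ and $D$ is escaping. Put $s=s(D)$ and $P=s\WC s$. A central projection $z$ of $M$ lies in $A$, so it is central in $\WC$, and $\#(sz)\le2\Tr(1_Xz)$. Hence the right $M$-module $sL^2(\WC)$ embeds into $(1_XL^2(M))^{\oplus2}$, which embeds $P$ into $\mathrm M_2(L(E))$.

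Given $Q$, Lemma \ref{finitecase} provides a $Q$-invariant functional $\varphi$ normalized at $1_X$ and supported under $s(Q)\le s$. Let $v$ be the image of $\varphi^{1/2}$, and let $\vartheta(x)=xs(Q)$.
\end{proof}

\section{Failure of uniqueness}

Both constructions below use the following observation.

\begin{lemma}\label{baker}
If $C$ is an abelian von Neumann algebra and $U$ is a unitary with $UCU^*\subseteq C$, then $C$ and $U$ generate an amenable algebra.
\end{lemma}

\begin{proof}
The algebras $U^{-n}CU^n$ increase with $n$, so they generate an abelian algebra, and $U$ normalizes it.
\end{proof}

\subsection{Exactly three extensions}

\begin{theorem}[Sharpness]\label{sharp}
There are a treeable pmp equivalence relation $E$ and an irreducible hyperfinite $\mathrm{II}_1$ subfactor $D\subseteq L(E)$ that lies in exactly three maximal amenable subalgebras.
\end{theorem}

\begin{proof}
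Let $G=\langle b\rangle*(\langle r\rangle\times\langle k\rangle)$, where $b,r,k$ have order two, and put $g=br$. Let $G$ act diagonally on
\[
X=\R/\Z\times\{\pm1\}^\Z\times\{\pm1\}^G
\]
with its Haar measure, as follows. On the circle, $k$ acts trivially, $r$ acts by $t\mapsto-t$, and $b$ by $t\mapsto\kappa-t$ with $\kappa$ irrational. On the second factor, with coordinate functions $z_i$, the element $r$ sends $z_i$ to $z_{-i}$, the element $b$ sends $z_i$ to $z_{1-i}$, and $k$ changes the sign of $z_0$. The third factor is the Bernoulli shift. This is an essentially free action of a free product of finite groups, so its orbit relation $E$ is treeable.

Let $B=L^\infty(\R/\Z)$, and put
\[
H=(z_0+u_k)/\sqrt2,\qquad U=u_gH,\qquad D=B\vee\{U\}''.
\]
Since $z_0$ and $u_k$ anticommute, $H$ is a self-adjoint unitary with $Hz_0H=u_k$. It commutes with $B$, with $u_r$, and with $z_i$ for $i\ne0$. Therefore
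\begin{equation}\label{relations}
Uz_iU^*=z_{i+1}\ \ (i\ne0),\qquad U^*z_1U=u_k,\qquad u_bUu_b=U^*.
\end{equation}
Also, $U$ normalizes $B$ and induces an irrational rotation, so $D$ is a hyperfinite $\mathrm{II}_1$ factor. Define
\[
Q_+=D\vee\{z_i:i\ge1\}'',\qquad Q_-=D\vee\{z_i:i\le0\}'',\qquad Q_0=D\vee\{u_b\}''.
\]
The first two are amenable by Lemma \ref{baker}, applied to $U$ and $U^*$. The third is amenable because $u_b$ normalizes $D$.

Since $u_bQ_+u_b=Q_-$, the join of any two of these algebras contains $Q_+\vee Q_-$. By \eqref{relations} it contains $z_0$ and $u_k$, hence $H$ and $u_g$. The subgroup $\langle g,k\rangle$ has index at most two in the nonamenable group $G$, so this join is nonamenable. Thus $D$ lies in at least three maximal amenable subalgebras. By Theorem \ref{three}, it remains to show that $D$ is irreducible.

The kernel $\Lambda$ of the action on the circle is the free product of the groups $\langle k_i\rangle$, $i\in\Z$, where $k_i=g^ikg^{-i}$. We have
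\[
B'\cap L(E)=B\mathbin{\bar\otimes}\mathcal N,\qquad
\mathcal N=L^\infty(\{\pm1\}^\Z\times\{\pm1\}^G)\rtimes\Lambda.
\]
Conjugation by $U$ preserves both tensor factors and is ergodic on $B$. So it suffices to show that it is mixing on $\mathcal N$.

An orthonormal basis of $L^2(\mathcal N)$ is given by the monomials $\chi_Jz_Iu_\lambda$. Here $\lambda\in\Lambda$, and $\chi_J$ and $z_I$ are the products of the coordinate functions over finite sets $J\subseteq G$ and $I\subseteq\Z$. Fix a monomial $x=\chi_Jz_Iu_\lambda\ne1$. With $H_i=(z_i+u_{k_i})/\sqrt2$ and $x_n=u_g^nxu_g^{-n}$, we have
\[
U^nxU^{-n}=H_1\cdots H_n\,x_n\,H_n\cdots H_1.
\]
If $J\ne\emptyset$, this is a combination of monomials whose first index has the form $\lambda'g^nJ$ with $\lambda'\in\Lambda$. The images of these sets in $G/\Lambda$ leave every finite set as $n\to\infty$.

If $J=\emptyset$, choose $m\ge0$ such that $x$ involves only letters $z_i,k_i$ with $i\ge-m$. For $n>m$, the element $H_{n-m}\cdots H_nx_nH_n\cdots H_{n-m}$ has trace zero. So it is a combination of nontrivial monomials in letters of index at least $n-m$. After multiplication on both sides by letters of smaller index, such a monomial still involves a letter of index at least $n-m$.

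In both cases $U^nxU^{-n}$ is eventually orthogonal to any fixed monomial, as required.
\end{proof}

\subsection{Relations that are not strongly ergodic}

\begin{theorem}\label{nonunique}
Let $E$ be an ergodic nonamenable pmp equivalence relation that is not strongly ergodic. Then $L(E)$ has two amenable subalgebras that contain a common nowhere smooth abelian subalgebra and generate a nonamenable algebra.
\end{theorem}

\begin{proof}
Let $\gamma_1,\gamma_2,\ldots\in[E]$ generate $E$. By Jones and Schmidt \cite{JS}, there is an asymptotically invariant sequence of sets of measure $1/2$. Following their construction, we choose sets $B_n$ and commuting involutions $t_n\in[E]$ such that
\[
t_nB_n=X\setminus B_n,\qquad t_mB_n=B_n\ \ (m\ne n),\qquad\mu(\gamma_jB_n\triangle B_n)<2^{-n}\ \ (j\le n).
\]
For the inductive step, $W=B_1\cap\dots\cap B_n$ is a fundamental domain for $G_n=\langle t_1,\dots,t_n\rangle$. By ergodicity, a sufficiently invariant set of measure $1/2$ is close to $G_nW'$ for some $W'\subseteq W$ of measure $\mu(W)/2$. Put $B_{n+1}=G_nW'$. Let $t_{n+1}$ be the $G_n$-equivariant extension of an involution in $[E|_W]$ that exchanges $W'$ and $W\setminus W'$.

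By the Borel--Cantelli lemma, $\pi=(1_{B_n})_n$ maps $E$ into the eventual equality relation $E_0$. The $B_n$ generate an abelian algebra $C$, and together with the $t_n$ they generate a copy of $L(E_0)$ with Cartan subalgebra $C$. The algebra $C'\cap L(E)$ is that of the relation $\{(x,y)\in E:\pi(x)=\pi(y)\}$. It is normalized by the $t_n$ and generates $L(E)$ with them, so it is nonamenable.

By \cite{CFW} and Dye's theorem, $E_0$ is isomorphic to the orbit relation of the essentially free action of $(\Z/6)\wr\Z$ on $(\Z/6)^\Z$. So $C=\bigotimes_{i\in\Z}C_i$ with $C_i\cong\C^6$, and the shift gives a unitary $v$ with $vC_iv^*=C_{i+1}$. Moreover, $C_0$ is the diagonal of a copy of $\mathrm M_6(\C)$ that commutes with the other $C_i$. The relative commutant of $\bigvee_{i\ne0}C_i$ in $L(E)$ therefore has the form $\mathrm M_6(\mathcal N)$, with $\mathcal N$ nonamenable.

Amenable finite algebras with separable predual are singly generated. So we can choose self-adjoint contractions $x_1,x_2,x_3\in\mathcal N$ such that $x_1,x_2$ generate a maximal amenable subalgebra not containing $x_3$. Put
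\[
y=\frac12+\frac1{10}\begin{pmatrix}x_1&1&1\\1&x_2&1\\1&1&x_3\end{pmatrix},\qquad
H=\begin{pmatrix}\sqrt y&\sqrt{1-y}\\ \sqrt{1-y}&-\sqrt y\end{pmatrix},\qquad U=vH.
\]
Then $H$ is a self-adjoint unitary, and $UC_iU^*=C_{i+1}$ for $i\ne0$. Let $Q_+$ be generated by $U$ and the $C_i$ with $i\ge1$, and let $Q_-$ be generated by $U$ and the $C_i$ with $i\le0$. Both are amenable by Lemma \ref{baker}. Their join contains $C_0$ and $U^*C_1U=HC_0H$. With $q=1\oplus0\in C_0$, it contains $qHqHq=y\oplus0$. So it contains a copy of the algebra generated by $x_1,x_2,x_3$, and it is nonamenable.

Finally, $\pi$ and the quotient map $(\Z/6)\wr\Z\to\Z$ define a cocycle $E\to\Z$, and with a suitable choice of sign $U^n$ is supported on its $n$-th level set. The elements supported on finitely many level sets form a dense $*$-subalgebra. Hence $\|E_{L^\infty(X)}(xU^nx')\|_2\to0$ for all $x,x'\in L(E)$, and the abelian algebra $\{U\}''\subseteq Q_+\cap Q_-$ is nowhere smooth.
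\end{proof}

We have not determined which treeable relations have uniqueness for all nowhere smooth subalgebras. A positive answer to the following question would contain the Peterson--Thom theorem for $L(\F_2)$, which our arguments do not reprove.

\begin{question}
Let $E$ be the orbit relation of a Bernoulli shift of $\F_2$. Does every nowhere smooth amenable subalgebra of $L(E)$ have a unique maximal amenable extension?
\end{question}

\begin{thebibliography}{ACFI26}

\bibitem[Ada88]{Adams}
S.~Adams, \emph{Indecomposability of treed equivalence relations}, Israel J. Math. 64 (1988), 362--380.

\bibitem[ACFI26]{ACFI}
J.~F. Ariza Mej\'ia, I.~Chifan, A.~Fern\'andez Quero, and A.~Ioana, \emph{Amenable absorption in von Neumann algebras of hyperbolic groups}, arXiv:2606.10105.

\bibitem[BC22]{BelCap}
S.~Belinschi and M.~Capitaine, \emph{Strong convergence of tensor products of independent G.U.E. matrices}, arXiv:2205.07695.

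\bibitem[BC23]{BorCol}
C.~Bordenave and B.~Collins, \emph{Norm of matrix-valued polynomials in random unitaries and permutations}, arXiv:2304.05714.

\bibitem[BC15]{BouCar}
R.~Boutonnet and A.~Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. 25 (2015); arXiv:1411.4093.

\bibitem[BH18]{BH}
R.~Boutonnet and C.~Houdayer, \emph{Amenable absorption in amalgamated free product von Neumann algebras}, Kyoto J. Math. 58 (2018); arXiv:1606.00808.

\bibitem[Bow18]{Bowen}
L.~Bowen, \emph{Equivalence relations that act on bundles of hyperbolic spaces}, Ergodic Theory Dynam. Systems 38 (2018), 2447--2492.

\bibitem[BO08]{BO}
N.~P. Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CFW81]{CFW}
A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

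\bibitem[Hay22]{Hayes}
B.~Hayes, \emph{A random matrix approach to the Peterson--Thom conjecture}, Indiana Univ. Math. J. 71 (2022).

\bibitem[HKS19]{HKS}
W.~Hebisch, M.~G. Kuhn, and T.~Steger, \emph{Free group representations: duplicity on the boundary}, arXiv:1905.03011.

\bibitem[HI24]{HI}
C.~Houdayer and A.~Ioana, \emph{Asymptotic freeness in tracial ultraproducts}, Forum Math. Sigma 12 (2024).

\bibitem[HV13]{HV}
C.~Houdayer and S.~Vaes, \emph{Type III factors with unique Cartan decomposition}, J. Math. Pures Appl. 100 (2013); arXiv:1203.1254.

\bibitem[JKL02]{JKL}
S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002), 1--80.

\bibitem[JS87]{JS}
V.~F.~R. Jones and K.~Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. 109 (1987), 91--114.

\bibitem[MR17]{MR}
T.~Mei and \'E.~Ricard, \emph{Free Hilbert transforms}, Duke Math. J. 166 (2017).

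\bibitem[PT11]{PT}
J.~Peterson and A.~Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. 185 (2011), 561--592.

\bibitem[SC00]{SC}
R.~Schack and C.~M. Caves, \emph{Shifts on a finite qubit string: a class of quantum baker's maps}, Appl. Algebra Engrg. Comm. Comput. 10 (2000).

\bibitem[Tak03]{Tak}
M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[TTD26]{TTD}
A.~Tserunyan and R.~Tucker-Drob, \emph{Amenable subrelations of treeable equivalence relations and applications to anti-treeability}, arXiv:2610.32038.

\end{thebibliography}

\end{document}
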